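\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\VV{\mathbb{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\NS{\mathrm{NS}}
\newcommand\IC{\mathrm{IC}}
\newcommand\IH{\mathrm{IH}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The relative Moishezon theorem]{The relative Moishezon theorem\\ over compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

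\begin{abstract}
We determine the compact K\"ahler surfaces $Y$ such that every Moishezon morphism from a compact K\"ahler manifold onto $Y$ is projective. They are the surfaces of algebraic dimension $0$ or $2$, and the elliptic surfaces with constant $j$-invariant and normal crossing fibers. Boucksom's refinement of Moishezon's theorem has a relative version over these surfaces and over no others. This answers a question of Claudon and H\"oring for two-dimensional bases, and corrects their projectivity criterion. Over a base of any dimension, we prove both statements when the discriminant has normal crossings and the local monodromy on $H^1$ is finite at its singular points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relative form of Moishezon's theorem, which says that a compact K\"ahler manifold carrying a big line bundle is projective.

\begin{problem*}[Relative Moishezon problem]
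Let $f\colon X\to Y$ be a Moishezon morphism between compact K\"ahler manifolds.
\begin{enumerate}
\item Is $f$ projective?
\item Given a K\"ahler class $\omega$ on $X$, is there an $f$-ample class in $\NS(X)_\RR$ with the same degree as $\omega$ on every curve contracted by $f$?
\end{enumerate}
\end{problem*}

\noindent A morphism is \emph{projective} if it admits a relatively ample line bundle. A surjective morphism $f$ is \emph{Moishezon} if $f\circ\mu$ is projective for some modification $\mu\colon Z\to X$ with $Z$ smooth. Equivalently, $X$ carries an $f$-big line bundle \cite[Lemma 2.5]{CH24}.

The first question matters because the minimal model program of \cite{Nak87} and its successors is a program for projective morphisms. The second goes back to Boucksom, who showed that on a projective manifold a K\"ahler class stays K\"ahler when projected to the real N\'eron--Severi space \cite[Theorem 1.2.13]{Bou02}. Claudon and H\"oring ask in \cite[\S1]{CH24} whether this has a relative version, and (2) is the form in which we study their question.

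If $Y$ is projective, so is $X$, and both answers are positive. The first interesting bases are therefore surfaces, and we solve the problem for all of them.

\subsection{The answer over a surface}

We write $a(Y)$ for the algebraic dimension. If $Y$ is a surface with $a(Y)=1$, its algebraic reduction is an elliptic fibration $\pi\colon Y\to B$.

\begin{theorem}\label{main}
Let $Y$ be a compact K\"ahler surface, and let $f\colon X\to Y$ range over the Moishezon morphisms from compact K\"ahler manifolds onto $Y$. The following are equivalent.
\begin{enumerate}
\item Every $f$ is projective.
\item For every $f$ and every K\"ahler class $\omega$ on $X$, some $f$-ample class in $\NS(X)_\RR$ has the same degree as $\omega$ on all curves contracted by $f$.
\item For every $f$, numerical and rational homological equivalence agree on the $1$-cycles contracted by $f$.
\item Either $a(Y)\neq1$, or $\pi$ has constant $j$-invariant and the support of each of its fibers has normal crossings.
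\end{enumerate}
When these conditions fail, \textup{(1)} fails for some threefold $X$.
\end{theorem}

For minimal surfaces, the answer can be read from Kodaira's table.

\begin{corollary}\label{cor}
The conditions of Theorem~\ref{main} fail for a minimal compact K\"ahler surface $Y$ if and only if $a(Y)=1$ and $\pi$ has a singular fiber whose type is not one of ${}_m\mathrm I_0$, $\mathrm I_0^*$, $\mathrm{II}^*$, $\mathrm{III}^*$, $\mathrm{IV}^*$.
\end{corollary}

The conditions are not bimeromorphically invariant. They fail for a non-algebraic elliptic K3 surface with twelve cuspidal fibers, and they hold once those fibers are blown up to normal crossings.

\subsection{A monodromy criterion in any dimension}

Over higher-dimensional bases we do not have a classification, but we prove a sufficient condition.

\begin{theorem}\label{crit}
Let $f\colon X\to Y$ be a Moishezon morphism between compact K\"ahler manifolds. Let $D\subset Y$ be a normal crossing divisor which contains the critical values of $f$, up to an analytic subset of codimension at least two. Assume that at each singular point of $D$, the local monodromy group acting on $H^1$ of the fibers is finite. Then both questions of the Problem have a positive answer for $f$.
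\end{theorem}

This applies to submersions, to morphisms with smooth discriminant, and to all Moishezon morphisms onto a manifold without divisors. The finiteness assumption cannot be dropped, by Remark~\ref{gap}.

\subsection{Theorem~\ref{main} and earlier work}

Campana and Peternell proved that $f$ is always projective locally over $Y$ \cite[Theorem 10.1]{CP00}. The arXiv version of \cite{CH24} states two global criteria in its Theorem~1.1. The first assumes that $X$ and $Y$ have the same holomorphic $2$-forms, and is not affected by our results. The second asserts that every Moishezon fibration between compact K\"ahler manifolds is projective. Section~\ref{sec-fp} shows that this is not correct, and Remark~\ref{gap} identifies the step of the proof that fails. We do not use either criterion. We do borrow from the proof of the first one the idea of producing Hodge classes by pushing forward powers of a class.

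Our threefolds are fiber products of elliptic surfaces, in the manner of Schoen \cite{Sch88}. Deciding the projectivity of a small resolution from the linear relations among its exceptional curves is classical in the algebraic case \cite{Wer87}.

\subsection*{Organization of the paper}
Section~\ref{sec-prelim} reduces projectivity to a statement on classes of curves. Section~\ref{sec-dec} shows that the obstruction lies in the stalks of two intersection complexes. These stalks are studied in Section~\ref{sec-mon}, which proves Theorem~\ref{crit} and the positive half of Theorem~\ref{main}. Section~\ref{sec-fp} constructs the non-projective morphisms, and Section~\ref{sec-end} concludes.

\section{Notation and preliminaries}\label{sec-prelim}

Manifolds are connected, and (co)homology has rational coefficients unless stated otherwise. We set $\NS(X)_\QQ=H^2(X)\cap H^{1,1}(X)$. A real class is \emph{$f$-ample} if it is a positive combination of classes of $f$-ample line bundles. For compact spaces, a composition of projective morphisms is projective, and a manifold projective over a K\"ahler manifold is K\"ahler. Our reference for surfaces is \cite{BHPV}.

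\subsection{Null classes}

Let $f\colon X\to Y$ be a morphism of compact K\"ahler manifolds, and let $V(f)\subset H_2(X)$ be the span of the contracted curves. Each element of $V(f)$ defines a morphism of Hodge structures $H^2(X)\to\QQ(-1)$. We call a class in $H_2(X)$ \emph{null} if it is orthogonal to $\NS(X)_\QQ$, and we consider the property
\begin{equation}\tag{N}
V(f)\text{ contains no non-zero null class.}
\end{equation}
This is the property in Theorem~\ref{main}(3). By linear algebra, it means that every $u\in H^2(X)$ agrees on $V(f)$ with some $\ell\in\NS(X)_\QQ$.

\begin{lemma}\label{descent}
Let $\mu\colon Z\to X$ be a modification such that $Z$ is smooth and $g=f\circ\mu$ is projective. If $g$ satisfies \textup{(N)}, then so does $f$.
\end{lemma}

\begin{proof}
Let $u\in H^2(X)$, and choose $\ell\in\NS(Z)_\QQ$ agreeing with $\mu^*u$ on $V(g)$. The class $\mu^*\mu_*\ell-\ell$ vanishes off the exceptional locus, so it is the class of an exceptional $\QQ$-divisor. This divisor has degree zero on the curves contracted by $\mu$, so it is zero by the negativity lemma \cite[Lemma 1.3]{Wan21}. Hence $\ell=\mu^*\mu_*\ell$. The fibers of $g$ are projective, so every curve contracted by $f$ is the image of a curve contracted by $g$. Thus $\mu_*\ell$ agrees with $u$ on $V(f)$.
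\end{proof}

\begin{lemma}\label{ample}
Let $f$ be a Moishezon morphism satisfying \textup{(N)}. Then every K\"ahler class $\omega$ agrees on $V(f)$ with an $f$-ample class.
\end{lemma}

\begin{proof}
The classes $u\in H^2(X,\RR)$ whose component $u^{1,1}$ is K\"ahler form an open convex cone, and $\omega$ is a positive combination of rational points of that cone. Since $u$ and $u^{1,1}$ have the same degree on curves, we may assume that $\omega=u^{1,1}$ with $u$ rational. Choose $\ell\in\NS(X)_\QQ$ agreeing with $u$ on $V(f)$.

Let $S$ be an irreducible subvariety of a fiber of $f$, of dimension $k>0$. With $\mu$ as above, $\mu^{-1}(S)$ is projective. So there are a projective manifold $S'$ and a generically finite surjection $S'\to S$. The pullbacks of $\ell$ and $\omega$ have the same degree on every curve in $S'$, and in particular $\ell$ is nef on $S'$. Fix a point $x$ where $S'\to X$ is an immersion. Lelong's inequality gives $\varepsilon>0$ such that
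\[
\ell\cdot C=\omega\cdot C\ge\varepsilon\operatorname{mult}_xC
\]
for every curve $C\subset S'$. Therefore $\ell^k\cdot S'\ge\varepsilon^k>0$ by \cite[Proposition 5.1.9]{Laz04}.

The fibers of $f$ are Moishezon spaces, so $\ell$ is ample on each of them by the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kol90}. Hence $\ell$ is $f$-ample \cite[Proposition 1.4]{Nak87}.
\end{proof}

\subsection{A K\"ahler criterion}

\begin{lemma}\label{kahler}
Let $X$ be a compact complex manifold bimeromorphic to a compact K\"ahler manifold, and let $S\subset X$ be a finite union of compact submanifolds $S_i$. Assume that $X$ carries
\begin{itemize}
\item a closed semipositive $(1,1)$-form $\eta$ which is positive outside $S$, and
\item a class $u\in H^2(X,\RR)$ whose restriction to each $S_i$ is a K\"ahler class.
\end{itemize}
Then $X$ is K\"ahler.
\end{lemma}

\begin{proof}
The $\partial\bar\partial$-lemma holds on $X$, so $u$ has a $(1,1)$-component, and this component is still K\"ahler on each $S_i$. By \cite[Proposition 3.3(i),(ii)]{DP04}, a $(1,1)$-class which is K\"ahler on each $S_i$ has a smooth representative $\theta$ which is positive near $S$. Then $\eta+\varepsilon\theta$ is a K\"ahler form for small $\varepsilon>0$.
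\end{proof}

\section{Locating the null classes}\label{sec-dec}

In this section, $g\colon Z\to Y$ is a surjective projective morphism of compact K\"ahler manifolds, of relative dimension $d$. It is smooth over a dense Zariski open set $Y^\circ$. Let $F$ be a connected component of a fiber over $Y^\circ$, and let $r\colon H^2(Z)\to H^2(F)$ be the restriction. Since $g^{-1}(Y^\circ)$ is connected, $\ker r$ does not depend on $F$.

\subsection{Lifting divisor classes from a general fiber}

\begin{lemma}\label{lift}
If $u\in H^2(Z)$ and $r(u)$ has type $(1,1)$, then $r(u)\in r(\NS(Z)_\QQ)$.
\end{lemma}

\begin{proof}
We may assume that $d>0$ and that $u$ is integral. The component $u^{0,2}$ lies in $\ker r\otimes\CC$, so $u$ has type $(1,1)$ on every smooth fiber. Let $h$ be the class of a $g$-ample line bundle. For each $y\in Y^\circ$, choose a component of the fiber $Z_y$, and a non-zero effective divisor on it whose class is the restriction of $u+kh$ for some integer $k$.

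Since $g$ is projective, its relative Douady space has countably many irreducible components, each projective over $Y$ (Grothendieck's construction of the Hilbert scheme applies; compare \cite{Fuj82}). So some component $T$ surjects onto $Y$ and contains one of the chosen divisors, say with integer $k$. Let $T^\circ\subset T$ be the Zariski open set parametrizing divisors in fibers over $Y^\circ$. It is connected, and the class of a divisor is locally constant in a flat family. Hence each $t\in T^\circ$ parametrizes a divisor in a single component $F_t$ of a fiber, of class $(u+kh)|_{F_t}$.

Replace $T$ by a projective resolution. Let $e$ be the relative dimension of $T\to Y$, and let $m$ be a relatively ample class on $T$. Let $\mathcal D\subset T\times Z$ be the closure of the universal divisor over $T^\circ$, viewed as a cycle, and set
\[
\ell=\mathrm{pr}_{Z*}\bigl([\mathcal D]\cdot\mathrm{pr}_T^*m^e\bigr)\in\NS(Z)_\QQ .
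\]
For general $y$, this pushforward commutes with restriction to $Z_y$. Choose a component $F$ of $Z_y$ such that the union $T_F$ of the components of $T_y$ parametrizing divisors in $F$ is non-empty. The K\"unneth formula on $T_F\times F$ gives
\[
\ell|_F=(m^e\cdot T_F)\,(u+kh)|_F .
\]
As $m^e\cdot T_F>0$, the lemma follows.
\end{proof}

\subsection{The decomposition theorem in degree two}

We normalize the intersection complex $\IC(\VV)$ of a local system so that it equals $\VV$, in degree $0$, on a dense open set. Put $\VV^i=R^ig_*\QQ|_{Y^\circ}$. Saito's decomposition theorem for projective morphisms of complex manifolds \cite[Th\'eor\`emes 5.3.1, 5.4.3]{Sai88} gives
\begin{equation}\label{dec}
Rg_*\QQ_Z\simeq\bigoplus_{i\ge0}\IC(\VV^i)[-i]\oplus\mathcal K,
\end{equation}
where $\mathcal K$ is supported on a proper analytic subset of $Y$.

\begin{proposition}\label{stalks}
Assume that for every $y\in Y$ the maps
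\[
\IH^2(Y,\VV^0)\to\cH^2(\IC(\VV^0))_y,\qquad \IH^1(Y,\VV^1)\to\cH^1(\IC(\VV^1))_y
\]
are zero. Then $g$ satisfies \textup{(N)}.
\end{proposition}

\begin{proof}
By \eqref{dec},
\[
H^2(Z)=\IH^2(Y,\VV^0)\oplus\IH^1(Y,\VV^1)\oplus H^2(Y,\mathcal K)\oplus H^0(Y^\circ,\VV^2).
\]
Restricting to a fiber amounts to taking stalks. Hence $\ker r$ is the sum of the first three terms, and by assumption the first two restrict to zero on every fiber. A class in the third term vanishes off a proper analytic subset of $Z$, so it is a combination of divisor classes.

It follows that a null class $\gamma\in V(g)$ is orthogonal to $\ker r$. It therefore induces a morphism of Hodge structures $\operatorname{im}r\to\QQ(-1)$. Since $F$ is projective, $\operatorname{im}r$ is polarizable, hence semisimple. If $\gamma\ne0$, this morphism is thus non-zero on some rational class of type $(1,1)$. By Lemma~\ref{lift}, that class lifts to $\NS(Z)_\QQ$, which contradicts the nullity of $\gamma$.
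\end{proof}

The formula \eqref{dec} also holds over a disc $\Delta$, where the intersection complexes have no higher cohomology. This gives a fact needed in Section~\ref{sec-fp}.

\begin{lemma}\label{disc}
Let $M\to\Delta$ be a projective morphism from a manifold, smooth outside the central fiber. A class in $H^2(M)$ vanishing on a smooth fiber is a combination of the components of the central fiber.\qed
\end{lemma}

\section{Monodromy and projectivity}\label{sec-mon}

\subsection{Normal crossing discriminants}

Let $D\subset Y$ be a normal crossing divisor, and let $\VV$ be a local system on $Y\setminus D$ with fiber $V$. For a small polydisc $N$ centered at $y\in Y$, the group $G_y=\pi_1(N\setminus D)$ is free abelian on the meridians of the branches of $D$ through $y$.

\begin{lemma}\label{local}
\begin{enumerate}
\item If $y$ is not a singular point of $D$, or if $G_y$ acts on $V$ through a finite group, then $\cH^i(\IC(\VV))_y=0$ for $i>0$.
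\item The restriction $\cH^1(\IC(\VV))_y\to H^1(G_y,V)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the singular points of $D$, the complex $\IC(\VV)$ is the ordinary direct image sheaf of $\VV$. If the action is finite, a cover of $N$ of the form $z_i\mapsto z_i^n$ trivializes $\VV$. Then $\IC(\VV)|_N$ is a summand of the direct image of a constant sheaf under a finite map from a manifold, so it is again a sheaf. This proves (1). The cosupport condition implies that the cohomology of $\IC(\VV)$ with supports in $D$ vanishes in degrees at most $1$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Choose $\mu\colon Z\to X$ with $g=f\circ\mu$ projective. For general $y$, the map $Z_y\to X_y$ is a modification of manifolds, so it is an isomorphism on $H^0$ and $H^1$. Local systems extend across analytic subsets of codimension two. Hence $\VV^0$ and $\VV^1$ extend to $Y\setminus D$.

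The monodromy of $\VV^0$ is finite, and that of $\VV^1$ is finite at the singular points of $D$. By Lemma~\ref{local}(1), the stalks in Proposition~\ref{stalks} vanish. So $g$ satisfies (N), and we conclude by Lemmas~\ref{descent} and~\ref{ample}.
\end{proof}

\subsection{Two-dimensional bases}

\begin{proposition}\label{positive}
If $Y$ satisfies Theorem~\ref{main}\textup{(4)}, then every Moishezon morphism from a compact K\"ahler manifold onto $Y$ satisfies \textup{(N)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{descent}, it suffices to treat a projective morphism $g\colon Z\to Y$. Then $\VV^1$ underlies a polarized integral variation of Hodge structure of weight one. Its period domain is a Siegel space, on which the monodromy group acts with finite stabilizers.

\smallskip\noindent\emph{Case $a(Y)=2$.} Here $Y$ and $Z$ are projective. Hence $H^2(Z)$ is semisimple, and (N) follows.

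\smallskip\noindent\emph{Case $a(Y)=0$.} The minimal model of $Y$ is a torus without curves, or a K3 surface with negative definite N\'eron--Severi lattice. In the latter case its curves form ADE configurations. So the curves of $Y$ form a normal crossing divisor $D$, and $\VV^0$, $\VV^1$ extend to $Y\setminus D$.

Pass to a finite \'etale cover of $Y^\circ$ on which the monodromy lies in a torsion-free arithmetic group, and compactify it to a surface $Y'$ with normal crossing boundary. By Borel's extension theorem \cite{Bor72}, the period map extends to a morphism from $Y'$ to the Baily--Borel compactification, which is projective. Since $a(Y')=0$, this morphism is constant. So $\VV^1$ has finite monodromy, and Lemma~\ref{local}(1) and Proposition~\ref{stalks} apply.

\smallskip\noindent\emph{Case $a(Y)=1$.} Every curve of $Y$ lies in a fiber of $\pi$. We may thus take $Y^\circ=\pi^{-1}(B^\circ)$, where $B^\circ\subsetneq B$ is a Zariski open set over which $\pi$ is smooth. Then $D=Y\setminus Y^\circ$ has normal crossings. By Lemma~\ref{local}(1), we only have to show that the second map of Proposition~\ref{stalks} vanishes at each node $y$ of $D$.

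Let $G=\pi_1(Y^\circ)$, and let $\Lambda\simeq\ZZ^2$ be the fundamental group of a fiber, so that $G/\Lambda=\pi_1(B^\circ)$. Since $j$ is constant, $G$ acts on $\Lambda$ through a finite group. Let $V$ be the fiber of $\VV^1$. The period map is constant on the universal cover $\CC$ of a fiber, because Siegel space is a bounded domain. Hence $\Lambda'=n\Lambda$ acts trivially on $V$ for some $n>0$.

The $G$-module $V$ is semisimple \cite[Theorem 7.25]{Sch73}. Write $V=V_0\oplus V_1$, where $G$ acts on $V_0$ through a finite group and $V_1$ has no non-zero submodule with this property. The stalk coming from $V_0$ vanishes by Lemma~\ref{local}(1).

Now take a class in $\IH^1$ with coefficients in $V_1$, and represent its restriction to $Y^\circ$ by a cocycle $c\colon G\to V_1$. The restriction of $c$ to $\Lambda'$ is a $G$-equivariant homomorphism. Its image spans a submodule on which $G$ acts through a finite group, so $c|_{\Lambda'}=0$.

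Near $y$, write $\pi=z_1^{a_1}z_2^{a_2}$, and let $m_1,m_2\in G_y$ be the meridians. The element $\lambda=m_1^{a_2}m_2^{-a_1}$ maps into $\Lambda$, so $c(\lambda^n)=0$. By Lemma~\ref{local}(1) at a nearby smooth point of $D$, the restriction of $c$ to $\langle m_1\rangle$ is a coboundary. Subtracting this coboundary, which vanishes on $\Lambda'$, we arrange that $c(m_1)=0$. Then $c$ vanishes on $\langle m_1,\lambda^n\rangle$, which has finite index in $G_y$. As the coefficients are rational, the class of $c$ in $H^1(G_y,V_1)$ is zero. Lemma~\ref{local}(2) finishes the proof.
\end{proof}

\section{Fiber products of elliptic surfaces}\label{sec-fp}

In this section $a(Y)=1$. Every class in $\NS(Y)_\QQ$ then has degree zero on the fibers of $\pi$: otherwise, adding a multiple of a fiber would give a class of positive square, and $Y$ would be projective.

\subsection{Divisor classes on a fiber product}\label{setup}

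Let $J\to B$ be the Jacobian surface of $\pi$, or a blow-up of it. It is projective and has a zero section. Over a Zariski open set $B^\circ$, the two fibrations are smooth and have the same variation of Hodge structure. Set
\[
W=Y\times_BJ\subset Y\times J .
\]
Let $Z\to W$ be a projective resolution which is an isomorphism over $B^\circ$. The induced morphism $g\colon Z\to Y$ is projective. Let $A=E\times E'$ be a fiber of $Z$ over $B^\circ$, with $E\subset Y$ and $E'\subset J$.

\begin{lemma}\label{generic}
\begin{enumerate}
\item Every monodromy invariant class in $H^2(A)$ extends to $Z$.
\item For $\ell\in\NS(Z)_\QQ$, the restriction $\ell|_A$ is a multiple of $[E\times\{0\}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}, whose proof applies to a compact K\"ahler total space.

For (2), write $\ell|_A=s[E\times\{0\}]+t[\{\mathrm{pt}\}\times E']+\epsilon$ with $\epsilon\in H^1(E)\otimes H^1(E')$. Let $O$ be the pullback to $Z$ of the zero section of $J$. The classes $g_*(\ell\cdot O)$ and $g_*(\ell^2)$ lie in $\NS(Y)_\QQ$, and their degrees on $E$ are $t$ and $2st+\epsilon^2$. Thus $t=\epsilon^2=0$. Since $\epsilon$ has type $(1,1)$ and is orthogonal to a product polarization, the Hodge index theorem gives $\epsilon=0$.
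\end{proof}

In both constructions below, we modify $Z$ so that a contracted null class becomes effective. No line bundle on the new model can then be relatively ample. The work lies in keeping the model K\"ahler.

\subsection{Non-constant $j$-invariant}

\begin{proposition}\label{nodal}
If $j$ is not constant, then some compact K\"ahler threefold admits a non-projective Moishezon morphism onto $Y$.
\end{proposition}

\begin{proof}
Semistable reduction gives a surjective projective morphism $Y'\to Y$ from an elliptic surface whose fibers are reduced and nodal. If a Moishezon morphism onto $Y'$ is not projective, its composition with $Y'\to Y$ is Moishezon and not projective. So we may assume that $Y=Y'$.

Take $J$ relatively minimal, so that its singular fibers have type $\mathrm I_n$. The singularities of $W$ are then ordinary double points. Let $Z$ be their blow-up. Over each of them, say $p$, lies a quadric $Q_p$ with rulings $e_p$ and $e'_p$, and $Q_p\cdot e_p=Q_p\cdot e_p'=-1$.

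\smallskip\noindent\emph{Step 1: a null class.} Let $\Delta$ be a small disc centered at a pole of $j$, and take $A$ over a point of $\Delta$. The local monodromy $T$ on $H_1(E)=H_1(E')$ is unipotent and non-trivial. Choose a basis $\alpha,\beta$ such that $\alpha$ spans the image of $T-1$, and put
\[
\delta=\alpha\otimes\beta-\beta\otimes\alpha\in H_1(E)\otimes H_1(E')\subset H_2(A).
\]
This class is invariant under the global monodromy, and $\delta^2\neq0$. Its image $\gamma\in H_2(Z)$ is therefore non-zero by Lemma~\ref{generic}(1). It is null by Lemma~\ref{generic}(2).

Denote restriction over $\Delta$ by a subscript. Both $W_\Delta$ and $Y_\Delta\times J_\Delta$ retract onto the product of the central fibers, so they have the same homology. The class $\alpha$ vanishes in $H_1(Y_\Delta)$ and in $H_1(J_\Delta)$. Hence $\gamma$ maps to zero in $H_2(W)$, and so it is a combination of the $e_p$ and $e'_p$. Since $Q_p\cdot\gamma=0$ for all $p$, it is a combination of the differences $e_p-e'_p$. Take such an expression with the fewest terms, and exchange rulings where necessary. We obtain
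\[
\gamma=\sum_{i=1}^ks_i(e_{p_i}-e'_{p_i}),\qquad s_i>0,
\]
where the classes $e_{p_i}-e'_{p_i}$ are linearly independent.

\smallskip\noindent\emph{Step 2: the threefold.} Let $\nu\colon Z\to X$ contract each $Q_{p_i}$ along the ruling $e'_{p_i}$, onto a curve $C_i\simeq\PP^1$. Then $X$ is a compact complex manifold and $X\to Y$ is Moishezon. Every line bundle on $X$ has degree zero on the contracted effective cycle $\nu_*\gamma=\sum s_iC_i$. So $X\to Y$ is not projective.

We have $H^2(Z)=\nu^*H^2(X)\oplus\bigoplus_i\QQ[Q_{p_i}]$, and each $Q_{p_i}$ has degree zero on all the differences $e_p-e'_p$. Hence the $[C_i]$ are linearly independent, and some $u\in H^2(X)$ has degree $1$ on each $C_i$. Finally, $X$ maps to the blow-up of $Y\times J$ at the remaining double points, by a map which is an immersion outside $\bigcup C_i$. Pulling back a K\"ahler form gives the form $\eta$ of Lemma~\ref{kahler}. Thus $X$ is K\"ahler.
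\end{proof}

\begin{remark}\label{gap}
Let $Y$ be a non-algebraic elliptic K3 surface with $24$ nodal fibers. No base change is needed, so $X\to Y$ has connected fibers and normal crossing discriminant. This contradicts the Moishezon case of \cite[Theorem 1.1]{CH24}.

In Step 2 of the proof of \cite[Theorem 3.1]{CH24}, a ray is shown to be extremal by pairing it with $(1,1)$-classes. It is then contracted by the cone theorem for projective morphisms, which only sees line bundles. The two pairings differ in the presence of null classes. Here line bundles do not distinguish $\sum s_ie_{p_i}$ from $\sum s_ie'_{p_i}$, while $\nu$ contracts only the second cycle.
\end{remark}

\subsection{Constant $j$-invariant}

\begin{proposition}\label{cuspidal}
If $j$ is constant and some fiber of $\pi$ does not have normal crossing support, then some compact K\"ahler threefold admits a non-projective Moishezon morphism onto $Y$.
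\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a triple point.} Let that fiber lie over $b\in B$. On the relatively minimal model it has type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$. Blowing up its singular point twice, once or not at all, respectively, we get a surface $Y_*$ on which the fiber consists of three curves meeting at an ordinary triple point $y$. Their multiplicities $(a_1,a_2,a_3)$ are $(1,2,3)$, $(1,1,2)$ or $(1,1,1)$. Put $k=a_1+a_2+a_3$, and note that each $a_i$ is a proper divisor of $k$.

Blowing up $y$ would give normal crossings, so $y$ is not among the points blown up to obtain $Y$. Hence some surface $Y_1$ dominates both $Y$ and $Y_*$ and is isomorphic to $Y_*$ over a neighborhood of $y$.

We will construct a Moishezon morphism $X\to Y_*$ from a K\"ahler threefold, with a non-zero effective null cycle in the fiber over $y$. Resolving $X\dashrightarrow Y_1$ by blow-ups away from that fiber keeps the threefold K\"ahler and the cycle null, and gives the required morphism onto $Y$. So we may assume that $Y=Y_*$.

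\smallskip\noindent\emph{Step 2: the local model.} Over a small disc $\Delta$ centered at $b$, the blow-up of $Y$ at $y$ is the minimal resolution of $(\Delta'\times E)/\mu_k$. Here $\Delta'\to\Delta$ is the $k$-th power map, and $\mu_k$ acts by multiplication on both factors \cite[V.10]{BHPV}. Rotating $\Delta'$ gives a circle action on $Y_\Delta$, which is scalar multiplication in suitable coordinates $x=(x_1,x_2)$ at $y$. In these coordinates,
\[
\pi=P(x)=l_1(x)^{a_1}l_2(x)^{a_2}l_3(x)^{a_3}
\]
with pairwise independent linear forms $l_i$. The subgroup $\mu_k$ of the circle acts on $Y_\Delta$ over $\Delta$.

Blow up the Jacobian surface so that $J_\Delta\simeq Y_\Delta$. Near $o=(y,y)$, the threefold $W$ is the cone over
\[
S=\{P(x)=P(x')\}\subset\PP^3 .
\]
For $\zeta\in\mu_k$, let $\Gamma_\zeta\subset W_\Delta$ be the graph of $\zeta$. Near $o$, it is the cone over the line $\{x'=\zeta x\}$, and these $k$ lines are disjoint. Let $C_\zeta$ be the strict transform of this line on the normalization $\widetilde S$ of $S$.

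At points of the line where $P(x)\neq0$, the map $([x],[x'])\colon S\dashrightarrow\PP^1\times\PP^1$ is \'etale. Near the point where $l_i(x)=0$, change coordinates linearly so that $l_i=x_1$, and write $x=(\xi,1)$ and $x'=\lambda(\xi',1)$. There is a local coordinate $\varphi$ with $P(\xi,1)=\varphi(\xi)^{a_i}$. So $S$ is the union of the smooth sheets
\begin{equation}\label{sheets}
\varphi(\xi)=\theta\lambda^{k/a_i}\varphi(\xi'),\qquad\theta^{a_i}=1,\quad\lambda\in\CC^*.
\end{equation}
The curve $C_\zeta$ lies on the sheet with $\theta=\zeta^{-k/a_i}$, where it is given by $\lambda=\zeta$. It meets the curve $\{\xi'=0\}$ of that sheet transversally.

Thus $\widetilde S$ is smooth along $C_\zeta$. Near $C_\zeta$, the quadric $x_1x_2'-x_2x_1'$ cuts out $C_\zeta$ and these three transversal curves, each with multiplicity one. Therefore $2=C_\zeta^2+3$, that is, $C_\zeta^2=-1$ on $\widetilde S$.

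\smallskip\noindent\emph{Step 3: the resolution.} First resolve $W$ away from the fiber over $b$, by blowing up $Y\times J$. Let $\eta$ be a K\"ahler form on the resulting ambient manifold. Next, blow up $o$ and normalize. Near the exceptional divisor, this gives the total space of $\mathcal O(-1)$ over $\widetilde S$. The strict transform $D_\zeta$ of $\Gamma_\zeta$ is the blow-up of $Y_\Delta$ at $y$, with exceptional curve $C_\zeta$.

Along $D_\zeta$, the threefold is smooth and the fiber over $b$ has simple normal crossing support. Near $C_\zeta$, this follows from \eqref{sheets}. Elsewhere on that fiber, $W$ has local equation $z^{a_i}=z'^{\,a_i}$ along $\Gamma_\zeta$, and so is a union of smooth sheets. We finish with a log resolution which is an isomorphism near the $D_\zeta$, and call the result $Z$. The components of $Z_b$ are smooth. Each $C_\zeta$ is the transversal intersection of $D_\zeta$ with the strict transform of $\widetilde S$, and has normal bundle $\mathcal O(-1)^{\oplus2}$.

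\smallskip\noindent\emph{Step 4: a null class.} We claim that
\[
\gamma=\sum_{\zeta\in\mu_k}\re(\zeta)\,C_\zeta
\]
is null; its coefficients are rational since $k\in\{3,4,6\}$. Let $\ell\in\NS(Z)_\QQ$. By Lemmas~\ref{generic}(2) and~\ref{disc}, the restriction of $\ell$ to $Z_\Delta$ is the sum of a class pulled back from $J$ and a combination of components $G$ of $Z_b$. Classes from $J$ have degree zero on each $C_\zeta$, so it remains to check that $G\cdot\gamma=0$.

If $G$ is the strict transform of $\widetilde S$, then $G\cdot C_\zeta=-1$ for all $\zeta$. The other components meet $C_\zeta$ transversally, and only at its three points $l_i(x)=0$. By \eqref{sheets}, the component through the $i$-th point depends only on $\zeta^{k/a_i}$. In all cases, $\zeta\mapsto G\cdot C_\zeta$ is a sum of functions, each invariant under a non-trivial subgroup of $\mu_k$. The sum of $\re(\zeta)$ over a coset of such a subgroup is zero, which proves the claim.

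Let $X$ be the Atiyah flop of $Z$ along the curves $C_\zeta$ with $\re(\zeta)<0$, and let $C_\zeta^+$ be the flopped curves. The flops take place over $W$, so we get a Moishezon morphism $f\colon X\to Y$. Flopping changes the sign of the degree of a line bundle. Hence every line bundle on $X$ has degree zero on the effective cycle
\[
\sum_{\re\zeta>0}\re(\zeta)\,C_\zeta+\sum_{\re\zeta<0}|\re(\zeta)|\,C^+_\zeta\subset f^{-1}(y).
\]

\smallskip\noindent\emph{Step 5: $X$ is K\"ahler.} We first show that $X_\Delta$ is projective over $\Delta$, after shrinking $\Delta$. Let $D^+$ be the strict transform of $\sum_{\re\zeta<0}D_\zeta$. Each of its components maps isomorphically onto $Y_\Delta$. So $D^+$ has non-negative degree on all curves contracted by $f$, and it has degree $1$ on each $C_\zeta^+$.

Let $H^+$ be the strict transform of a line bundle on $Z_\Delta$ which is very ample over $\Delta$. Its sections embed the complement of the flopped curves. So $H^+$ is big on every irreducible subvariety of a fiber of $f$ other than the $C^+_\zeta$. For $s\gg0$, the line bundle $H^++sD^+$ thus has positive degree on all contracted curves, and is nef and big on all contracted surfaces. By the Nakai--Moishezon criterion it is ample over $Y_\Delta$. Since $Y_\Delta\to\Delta$ is projective, we obtain a line bundle $M$ on $X_\Delta$ which is ample over $\Delta$.

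As $j$ is constant, the monodromy acts on both factors of $A\simeq E\times E$ by the same automorphism of $E$. Since $\operatorname{End}(E)$ is commutative, the monodromy acts trivially on $\NS(A)$. By Lemma~\ref{generic}(1), $c_1(M)|_A$ extends to $Z$, and hence to a class $u\in H^2(X)$. By Lemma~\ref{disc}, we may add components of $X_b$ to $u$ so that $u|_{X_\Delta}=c_1(M)$.

The flops change the components of $Z_b$ only by blowing up points and contracting $(-1)$-curves. So the components of $X_b$ are smooth, and $u$ is K\"ahler on each of them. The pullback of $\eta$ is positive outside $X_b$. By Lemma~\ref{kahler}, $X$ is K\"ahler.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-end}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{positive} gives $(4)\Rightarrow(3)$, and Lemma~\ref{ample} gives $(3)\Rightarrow(2)$. An $f$-ample class is a positive combination of $f$-ample line bundles, so $(2)\Rightarrow(1)$. If (4) fails, then Proposition~\ref{nodal} or Proposition~\ref{cuspidal} provides a threefold for which (1) fails.
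\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $Y$ be minimal with $a(Y)=1$. The function $j$ is constant if and only if it has no pole, that is, if and only if there is no fiber of type ${}_m\mathrm I_n$ or $\mathrm I_n^*$ with $n\ge1$. Among the remaining types, those without normal crossing support are $\mathrm{II}$, $\mathrm{III}$ and $\mathrm{IV}$.
\end{proof}

\end{document}
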